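\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SO}{\mathrm{SO}_2}
\newcommand{\Ad}{\mathrm{Ad}}

\title[A short proof of Comtat's sup norm bound]{A short proof of Comtat's sup norm bound
for newforms on $\GL$ with arbitrary central character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an $L^2$-normalized cuspidal newform on $\GL$ of level $N$ and any central
character, and let $M$ be the least positive integer with $N \mid M^2$. Comtat proved that
$$\|\phi\|_\infty \ll N^{\delta+\epsilon}M^{\frac12},$$
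where $\delta$ is an exponent towards the Ramanujan Conjecture. We give a short proof of this
bound. It needs no formula for ramified Whittaker functions and no classification of $p$-adic
representations, and it treats all central characters at once. Their place is taken by the
action of a principal congruence subgroup and a weighted Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=\otimes_v \pi_v$ be a unitary cuspidal automorphic representation of $\GL(\A)$, where
$\A$ is the ad\`ele ring of $\Q$. Write $N=\prod_p p^{n_p}$ for its conductor and $C$ for the
conductor of its central character, and put
$$M=\prod_{p \mid N} p^{\lceil n_p/2 \rceil}, \qquad \text{so that} \qquad M \mid N \mid M^2.$$
A \emph{newform} in $\pi$ is a pure tensor $\phi$ which is a newvector at every prime and has
lowest weight at infinity. Classically it is a holomorphic or Maa{\ss} newform of level $N$.
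We give $\A^\times\GL(\Q)\backslash\GL(\A)$ volume one and normalize $\|\phi\|_2=1$. The sup
norm problem in the level aspect asks how fast $\|\phi\|_\infty$ can grow with $N$, the
benchmark being $N^{\frac12+\epsilon}$. Implied constants depend at most on $\epsilon$ and
$\pi_\infty$.

When $N$ is squarefree, Blomer and Holowinsky~\cite{BHol} were the first to beat this
benchmark. For trivial central character, the exponent was then lowered to $\frac13$ by Harcos
and Templier~\cite{HT} and to $\frac14$ by Khayutin, Nelson and Steiner~\cite{KNS}. For
Maa{\ss} newforms of any level, Saha~\cite{Saha} proved
$$\|\phi\|_\infty \ll N^\epsilon (NM)^{\frac16}\left(\frac{C}{\gcd(C,M)}\right)^{\frac12}.$$
If $N$ is a square, this is $N^{\frac14+\epsilon}$ for $C \mid M$, but only
$N^{\frac12+\epsilon}$ for $C=N$. Comtat~\cite{Comtat} found a bound in which $C$ does not
appear. The purpose of this note is to give a simpler proof of it.

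\begin{theorem}[Comtat]\label{main}
Suppose that the Satake parameters of $\pi$ at every prime $p \nmid N$ have absolute value at
most $p^\delta$. Then, for every $\epsilon>0$, an $L^2$-normalized newform $\phi\in\pi$
satisfies
$$\|\phi\|_\infty \ll_{\epsilon,\pi_\infty} N^{\delta+\epsilon}
\prod_{p \mid N}p^{\frac12\lceil \frac{n_p}2\rceil}.$$
\end{theorem}

One may always take $\delta=\frac7{64}$~\cite{KS}, and for holomorphic forms $\delta=0$ by the
theorems of Deligne and Deligne--Serre. When $N=C$ is a square, Templier~\cite{Templier} showed
that $\|\phi\|_\infty \gg N^{\frac14-\epsilon}$, so in that case the theorem with $\delta=0$
has the best possible exponent.

The proof in~\cite{Comtat}, which is the only earlier one we know, evaluates the local
Whittaker newforms on explicit double coset representatives. At the primes where the central
character is highly ramified, it identifies $\pi_p$ as a principal series and extracts the
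support of the newform, case by case, from the computations of Assing~\cite{Assing,thesis}. This
shows that the Whittaker expansion lives on arithmetic progressions. The size of the terms is
then controlled by Saha's local estimate~\cite[Proposition~2.10]{Saha}, which says that the
mean square of a translated Whittaker newform over $p^j\Z_p^\times$ decays geometrically in $j$.

We use none of these local results. A suitable translate of $\phi$ is an eigenvector of the
principal congruence subgroup of level $M$. This subgroup is normal in $\GL(\widehat\Z)$, so
the same is true at every cusp. Its unipotent elements force the frequencies of the Whittaker
expansion into one coset of $\frac1M\Z$ in $\frac1N\Z$, and its diagonal elements make the
absolute value of the ramified Whittaker function periodic modulo $M$. We then apply the
Cauchy--Schwarz inequality once, to the whole expansion, with the weight $(|m|+M)^{1+\epsilon}$,
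where $m$ is the part of the frequency prime to $N$. With this weight no decay in $j$ is
needed. Only the \emph{total} $L^2$ mass of the ramified Whittaker function enters, and that is
fixed by the normalization of $\phi$.

Much of the framework is borrowed. Translating the newvector is an idea of
Marshall~\cite{Marshall}. The generating domain, and the use of periodicity together with
$L^2$ averages, come from~\cite{Saha} and are also used in~\cite{Comtat}. The saving from an
expansion supported on a progression was exploited by Hu, Nelson and Saha~\cite{HNS} for
minimal vectors and by Comtat for newforms. Our way of obtaining the progression is the adelic
form of the classical Fourier expansion at a cusp whose stabilizer acts by a character. What we
add is the observation that the congruence subgroup supplies all the local information
required, once the weight above is used. The remaining inputs are standard and are also needed
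in~\cite{Comtat}: the Whittaker expansion, the Rankin--Selberg formula for $\|\phi\|_2$, and
the Hoffstein--Lockhart bound.

Section~\ref{local} contains the local statements, and Section~\ref{global} deduces
Theorem~\ref{main} from them.

\section{Local bounds}\label{local}

\subsection{Generalities}
We write
$$n(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix}, \qquad a(y)=\begin{bmatrix}y&0\\0&1\end{bmatrix}.$$
Let $\psi=\prod_v\psi_v$ be the character of $\Q\backslash\A$ with
$\psi_\infty(x)=e^{2\pi i x}$. The kernel of $\psi_p$ is $\Z_p$. Each $\pi_v$ is realized in
its Whittaker model, so it acts by right translation on functions satisfying
$W(n(x)g)=\psi_v(x)W(g)$. As $\pi_v$ is unitary, the quantity
$$\|W\|^2=\int_{\Q_v^\times}|W(a(y))|^2\,d^\times y$$
is finite and positive for each smooth vector $W \neq 0$. Here $d^\times y=dy/|y|$ on
$\R^\times$, and each $\Z_p^\times$ has volume one.

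\subsection{Non-archimedean case}
Fix a prime $p \mid N$ and let $K=\GL(\Z_p)$. For $D\in\{M,N\}$, let $K(D)$ be the normal
subgroup of $K$ formed by the matrices congruent to $1$ modulo $D\Z_p$. The newvector
$W^{\mathrm{new}}\in\pi_p$ is fixed by
$$K_1(N)=K\cap\begin{bmatrix}1+N\Z_p&\Z_p\\N\Z_p&\Z_p\end{bmatrix}.$$
Since the centre acts by scalars, $W^{\mathrm{new}}$ is an eigenvector of
$$K_0(N)=\Z_p^\times K_1(N)=K\cap\begin{bmatrix}\Z_p&\Z_p\\N\Z_p&\Z_p\end{bmatrix}.$$

\begin{lemma}\label{locallemma}
Let $h\in Ka(M)$, let $W$ be a non-zero multiple of $\pi_p(h)W^{\mathrm{new}}$, and put
$F_p(t)=|W(a(t/N))|$ for $t\in\Q_p^\times$. Then
\begin{enumerate}
\item $F_p$ is supported in a single coset of $\frac NM\Z_p$ in $\Z_p$;
\item $F_p(tu)=F_p(t)$ for all $u\in1+M\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$a(M)^{-1}\begin{bmatrix}a&b\\c&d\end{bmatrix}a(M)=\begin{bmatrix}a&b/M\\cM&d\end{bmatrix}.$$
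As $M \mid N \mid M^2$, and $K(M)$ and $K(N)$ are normal in $K$, this gives
$$h^{-1}K(M)h\subset K_0(N), \qquad h^{-1}K(N)h\subset K_1(N).$$
Hence $K(M)$ acts on $W$ by a character $\theta$, which is trivial on $K(N)$ and in particular
unitary. Part~(2) follows because $a(u)\in K(M)$.

For part~(1), let $x\in M\Z_p$. From $a(y)n(x)=n(xy)a(y)$ we get
$$\theta(n(x))\,W(a(t/N))=\psi_p(xt/N)\,W(a(t/N)).$$
Suppose $F_p(t)\ne0$. The choice $x=N$ gives $\psi_p(t)=1$, so $t\in\Z_p$. The choice $x=M$
gives $\psi_p(Mt/N)=\theta(n(M))$, which determines $t$ modulo $\frac NM\Z_p$.
\end{proof}

\subsection{Archimedean case}
Let $W_\infty\in\pi_\infty$ be the lowest weight vector, scaled so that $\|W_\infty\|=1$. On
each half-line, $|W_\infty(a(y))|$ is a constant multiple of $|y|^{k/2}e^{-2\pi|y|}$ in the
holomorphic case of weight $k$. In the Maa{\ss} case of weight $k\in\{0,1\}$, it is a constant
multiple of $|W_{\pm k/2,\nu}(4\pi|y|)|$, where $|\Re\nu|<\frac12$ by unitarity. For such
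$\nu$, the classical Whittaker function $W_{\mu,\nu}(u)$ is bounded as $u\to0$ and asymptotic
to $u^\mu e^{-u/2}$ as $u\to\infty$ \cite[\S13.14]{NIST}. So in both cases
\begin{equation}\label{arch}
W_\infty(a(y))\ll e^{-3|y|} \qquad (y\in\R^\times).
\end{equation}

\section{Global computations}\label{global}

\subsection{Notations}
We may assume that $\epsilon\le\frac12$, and also that $\delta\le\frac12$ since the value
$\frac12$ is always admissible. The letter $s$ denotes a positive integer all of whose prime
factors divide $N$, and the letter $m$ denotes a non-zero integer coprime to $N$. Every
non-zero integer is a product $sm$ in exactly one way. We shall use twice the elementary bound
$\prod_{p\mid N}B\ll_{B,\epsilon}N^\epsilon$, valid for any constant $B\ge1$.

\subsection{Generating domains}
The next lemma moves any point high into a cusp, at the cost of translating $\phi$.

\begin{lemma}\label{domain}
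For every $g\in\GL(\A)$ there are $x\in\R$, $y\ge\frac{\sqrt3}2$ and
$h\in\prod_{p\mid N}\GL(\Z_p)a(M)$ such that $|\phi(g)|=|\phi(n(x)a(y)h)|$, where $n(x)a(y)$
is placed at infinity.
\end{lemma}

\begin{proof}
Let $h_0$ have component $a(M)$ at each $p\mid N$ and $1$ elsewhere. By strong approximation,
$gh_0^{-1}=\gamma g_\infty\kappa$ with $\gamma\in\GL(\Q)$, $g_\infty\in\GL^+(\R)$ and
$\kappa\in\prod_p\GL(\Z_p)$. We are free to multiply $\gamma$ on the right by an element of
$\SL(\Z)$, so we may assume that $g_\infty\cdot i=x+iy$ has $y\ge\frac{\sqrt3}2$. Then
$g_\infty\in n(x)a(y)\,\R^\times\SO(\R)$. Now $|\phi|$ is left invariant under $\GL(\Q)$, and
right invariant under $\R^\times\SO(\R)$ and $\prod_{p\nmid N}\GL(\Z_p)$. The claim follows
with $h_p=\kappa_pa(M)$.
\end{proof}

From now on we fix $g$, and $x,y,h$ as in Lemma~\ref{domain}. No implied constant depends on
them.

\subsection{The Whittaker expansion}
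The translate $\phi'=\pi(h)\phi$ is a pure tensor of norm one. Its Whittaker expansion
\cite[\S3.5]{Bump} reads
\begin{equation}\label{expansion}
\phi'(n(x)a(y))=c\sum_{q\in\Q^\times}e^{2\pi iqx}\,W_\infty(a(qy))\prod_pW_p(a(q))
\end{equation}
for some constant $c$. For $p\mid N$ we take $W_p$ to be a multiple of
$\pi_p(h_p)W^{\mathrm{new}}$ with $\|W_p\|=1$. For $p\nmid N$, $W_p$ is the spherical vector
with $W_p(1)=1$. In the latter case $W_p(a(q))$ vanishes unless $q\in\Z_p$, and
\begin{equation}\label{hecke}
\prod_{p\nmid N}W_p(a(sm/N))=\frac{\lambda_\pi(|m|)}{|m|^{1/2}}\ll|m|^{\delta-\frac12+\epsilon},
\end{equation}
where the $\lambda_\pi$ are the Hecke eigenvalues \cite[\S4.6]{Bump}.

To bound $c$ we use the Rankin--Selberg formula for the norm of a pure tensor
\cite[Lemma~2.2.3]{MV}. It states that, for an absolute constant $c_0>0$,
$$\|\phi'\|_2^2=c_0\,|c|^2\,L(1,\pi,\Ad)\,\|W_\infty\|^2
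\prod_{p\mid N}\frac{\|W_p\|^2}{(1+p^{-1})\,L_p(1,\pi,\Ad)},$$
where $L(\,\cdot\,,\pi,\Ad)$ is the finite part of the adjoint $L$-function. All the norms here
equal one. The theorem of Hoffstein and Lockhart~\cite{HL} (see~\cite[Lemma~3]{BHar} for
general $\pi$) gives $L(1,\pi,\Ad)\gg N^{-\epsilon}$. Moreover $L_p(1,\pi,\Ad)\ll1$, as it is a
product of at most three factors $(1-\alpha/p)^{-1}$ with $|\alpha|\le p^{1/2}$~\cite{GJ}.
Therefore
\begin{equation}\label{constant}
c\ll N^\epsilon.
\end{equation}

For $p\mid N$, let $F_p$ be the function attached to $W_p$ in Lemma~\ref{locallemma}. Let
$F=\prod_{p\mid N}F_p$, a function on the group $T=\prod_{p\mid N}\Q_p^\times$, in which
$\Q^\times$ is embedded diagonally. If $q$ contributes to~\eqref{expansion}, then $Nq\in\Z_p$
for $p\nmid N$, and part~(1) of Lemma~\ref{locallemma} applies to $Nq$ for $p \mid N$. Hence
$Nq$ is a non-zero integer $sm$, lying in one fixed residue class $b$ modulo $N/M$. Inserting
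\eqref{arch}, \eqref{hecke} and~\eqref{constant} in~\eqref{expansion}, and noting that
$3y\ge2$, we obtain
\begin{equation}\label{majorant}
|\phi(g)|\ll N^\epsilon\sum_{sm\equiv b\bmod N/M}
F(sm)\,|m|^{\delta-\frac12+\epsilon}\,e^{-2s|m|/N}.
\end{equation}

\subsection{Sup norms}
We first convert the normalization $\int_TF^2\,d^\times t=1$ into a bound for a sum over
integers.

\begin{lemma}\label{meansquare}
We have
$$\sum_{s,m}\frac{F(sm)^2}{(|m|+M)^{1+\epsilon}}\le2\zeta(1+\epsilon).$$
\end{lemma}

\begin{proof}
By part~(2) of Lemma~\ref{locallemma}, $F$ is invariant under $U=\prod_{p\mid N}(1+M\Z_p)$,
which has volume $1/\#(\Z/M\Z)^\times\ge1/M$. Let $I$ be a set of $M$ consecutive integers. The
coset $smU$ determines $s$ through its valuations, and then determines $m$ modulo $M$. So the
cosets $smU$ with $s$ arbitrary and $m\in I$ are pairwise disjoint, and
$$\sum_s\sum_{m\in I}F(sm)^2\le M\int_TF^2\,d^\times t=M.$$
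For $j\ge1$, apply this to the two blocks $(j-1)M<\pm m\le jM$. There $|m|+M\ge jM$, so each
block contributes at most $j^{-1-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{majorant}, the Cauchy--Schwarz inequality and Lemma~\ref{meansquare},
$$|\phi(g)|^2\ll N^{2\epsilon}\sum_{sm\equiv b\bmod N/M}
\left(1+\frac M{|m|}\right)(|m|+M)^\epsilon\,|m|^{2\delta+2\epsilon}\,e^{-4s|m|/N}.$$
Each of $|m|+M$, $|m|$ and $s|m|$ is at most $N+s|m|\le Ne^{s|m|/N}$. Since
$2\delta+4\epsilon\le3$, it follows that
$$(|m|+M)^\epsilon\,|m|^{2\delta+2\epsilon}\,(s|m|)^\epsilon
\le N^{2\delta+4\epsilon}e^{3s|m|/N}.$$
Consequently
\begin{align*}
|\phi(g)|^2
&\ll N^{2\delta+6\epsilon}\sum_{sm\equiv b\bmod N/M}
\left(1+\frac M{|m|}\right)\frac{e^{-s|m|/N}}{(s|m|)^{\epsilon}}\\
&\le N^{2\delta+6\epsilon}\Bigg(\sum_{\ell\equiv b\bmod N/M}e^{-|\ell|/N}
+M\sum_ss^{-\epsilon}\sum_m|m|^{-1-\epsilon}\Bigg).
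\end{align*}
The sum over $\ell$ is at most $2\sum_{j\ge0}e^{-j/M}\ll M$. The sum over $m$ is at most
$2\zeta(1+\epsilon)$, and
$\sum_ss^{-\epsilon}=\prod_{p\mid N}(1-p^{-\epsilon})^{-1}\ll N^\epsilon$. Thus
$$|\phi(g)|^2\ll N^{2\delta+7\epsilon}M.$$
As $g$ and $\epsilon$ are arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The central character determines the character $\theta$ in the proof of Lemma~\ref{locallemma},
and through it the residue $b$. It has no effect on the modulus $N/M$. This is why $C$ is
absent from the bound.
\end{remark}

\end{document}
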